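# A short proof of Katayama's theorem on the asymptotics of semilinear wave systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katayama proved small-data global existence and modified pointwise asymptotics for a class of quadratic wave systems in three space dimensions that need not satisfy the null condition. We give a shorter proof of both results, with the same hypotheses and all the stated rates. One weighted energy identity, in self-similar variables, gives almost $1/t$ decay of the solution itself. A single use of the positivity of the fundamental solution then closes the bootstrap. The asymptotics follow from one transport equation.

## 1. The theorem and what is new

### 1.1 Statement

Write $r=|x|$, $\omega=x/r$, $\omega_0=-1$, $\sigma=r-t$, $\partial=(\partial_a)_{a=0}^3=(\partial_t,\nabla_x)$ and $\langle z\rangle=(1+z^2)^{1/2}$. Let $\Gamma$ consist of the vector fields
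$$S=t\partial_t+x\cdot\nabla_x,\qquad L=t\nabla_x+x\partial_t,\qquad \Omega=x\times\nabla_x,\qquad \partial .$$
Put $|\varphi|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha\varphi|$ and $\Lambda=\{r\ge t/2\ge1\}$.

For $u=(v,w)$ with values in $\mathbb R^{N'}\times\mathbb R^{N''}$, consider
$$\Box u=F(u,\partial u)=(F^v,F^w),\qquad (u,\partial_tu)|_{t=0}=\varepsilon(f,g),\tag{1}$$
where $\Box=\partial_t^2-\Delta_x$ and $x\in\mathbb R^3$. The smooth functions $f,g$ may depend on $\varepsilon\in(0,1]$. They are supported in a fixed ball $|x|\le R$, and their $C^k$ norms are bounded uniformly in $\varepsilon$ for each $k$.

We assume Katayama's condition [K, Condition 2.2].

**(K1)** $F^w$ is a quadratic form in $\partial u$. $F^v$ is a quadratic form in $\partial u$ plus a bilinear form in $(w,\partial v)$. The coefficients are constant.

**(K2)** There is an expression
$$G_j=\sum_{a,k,l}\Big(c^{a,l}_{jk}(\omega)w_l+\sum_b d^{a,lb}_{jk}(\omega)\partial_bw_l\Big)\partial_av_k,\qquad 1\le j\le N',$$
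with smooth coefficients on $S^2$, with the following property. Every solution of (1) on a slab $0\le t<T$ satisfies, in $\Lambda$ and for all $k\ge0$,
$$|F^v-G|_k+|F^w|_k\le \frac{C_k}{\langle t+r\rangle}\Big(|u|_{\lfloor k/2\rfloor+1}|\partial u|_k+|\partial u|_{\lfloor k/2\rfloor}|u|_{k+1}\Big).$$
Here $C_k$ is independent of $\varepsilon$ and $T$.

We need (K2) only for the given family of data, so the restricted data sets $D$ of [K] are covered.

Let $u^0=(v^0,w^0)$ be the free wave with data $(f,g)$, and let $\tilde u=(\tilde v,\tilde w)=u-\varepsilon u^0$. The Friedlander radiation field of $u^0$ is
$$U^0=(V^0,W^0)=\frac1{4\pi}\big(\mathcal R g-\partial_\sigma\mathcal Rf\big),\qquad \mathcal R g(\sigma,\omega)=\int_{x\cdot\omega=\sigma}g\,dS .$$
For $W=W(\sigma,\omega)$ with values in $\mathbb R^{N''}$, define the matrix
$$A[W]_{jk}=-\frac12\sum_{a,l}\omega_a\Big(c^{a,l}_{jk}W_l+\sum_b d^{a,lb}_{jk}\,\omega_b\,\partial_\sigma W_l\Big).$$

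**Theorem** (Katayama [K, Theorems 2.5 and 2.6]). *Assume* (K1) *and* (K2). *Fix an integer $m\ge5$ and numbers $0<\lambda<1/20$ and $1/2<\rho\le1-6\lambda$. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

**(i)** *Problem* (1) *has a unique global smooth solution, and*
$$\langle t+r\rangle^{1-\lambda}|v|_{m+1}+\langle t+r\rangle\langle t-r\rangle^\rho|w|_{m+2}\le C\varepsilon,$$
$$(1+t)^{-\lambda}\big\||\partial v|_{2m}\big\|_{L^2(\mathbb R^3)}+\big\||\partial w|_{2m}\big\|_{L^2(\mathbb R^3)}\le C\varepsilon .$$
*The same bounds hold for $(\tilde v,\tilde w)$ with $C\varepsilon^2$ on the right.*

**(ii)** *There are profiles $V(\sigma,\omega)$ and $W(\sigma,\omega)$, depending on $\varepsilon$, such that in $\Lambda$, for $0\le a\le3$,*
$$\begin{aligned}
|r\partial_av-\varepsilon\omega_ae^{(\varepsilon\log t)A[W]}\partial_\sigma V|&\le C\varepsilon\langle t+r\rangle^{3\lambda+C\varepsilon-1},\\
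|rw-\varepsilon W|&\le C\varepsilon\langle t+r\rangle^{2\lambda-1}\langle\sigma\rangle^{1-\rho},\\
|r\partial_aw-\varepsilon\omega_a\partial_\sigma W|&\le C\varepsilon\langle t+r\rangle^{2\lambda-1}\langle\sigma\rangle^{-\rho}.
\end{aligned}$$
*On $\mathbb R\times S^2$, for $l=0,1$,*
$$|\partial_\sigma(V-V^0)|\le C\varepsilon\langle\sigma\rangle^{3\lambda+C\varepsilon-1},\qquad |\partial_\sigma^l(W-W^0)|\le C\varepsilon\langle\sigma\rangle^{-\rho-l}.$$

Part (ii) is the main theorem of [K]. Much of its difficulty lies in part (i), so we prove both.

### 1.2 Previous work

Alinhac [A2] proved global existence under an algebraic condition related to the weak null condition of Lindblad and Rodnianski [LR]. Katayama and Kubo [KK] showed that these solutions need not be asymptotically free. Katayama [K] reduced Alinhac's systems to (K1)–(K2) and proved the theorem above.

Later work on related systems has different hypotheses or conclusions:

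- Katayama, Matoba and Sunagawa [KMS] treat a structural condition that neither contains nor is contained in this one.
- Hidano and Yokoyama [HY] and Keir [Ke] prove global existence for classes of quasilinear weak null systems.
- Metcalfe and Stewart [MS] prove global existence for a model system without using Lorentz boosts.
- Dong, Ma, Ma and Yuan [DMMY] obtain generically sharp asymptotics for another model.

I know of no proof of the full theorem simpler than the one in [K], and I compare with that proof. The subject is also treated in the monograph [K2], which I have not consulted.

### 1.3 What is new

The contribution is the proof, which simplifies [K] in three ways.

1. **One energy estimate supplies the decay.** The proof in [K] combines a ghost-weight estimate for the multiplier $\partial_t$, Klainerman's inequality, Lindblad's Hardy inequality, and estimates for tangential derivatives. Its bootstrap norm has five terms. We use the dilation multiplier instead (Lemma 1). Our bootstrap contains only two sup norms, and every nonlinear term in the energy estimate is absorbed directly.

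2. **Decay is not improved in stages.** The usual energy gives only about $t^{-1}\langle t-r\rangle^{1/2}$ for $u$. In [K] the loss is repaired by four successive weighted $L^\infty$ estimates, applied to $w,v,w,v$ with four different exponents. Lemma 1 loses only an arbitrarily small power. We therefore need one $L^\infty$ estimate for the nonlinear solution, and only for $w$.

3. **One transport equation gives all of (ii).** In [K] the comparison of $V$ with $V^0$ needs separate integral representations of the two profiles. We build $U^0$ into the transported quantity. The remainder is then $O(\varepsilon^2)$, and the comparison follows by evaluating at one point of each ray.

The ingredients have precedents. The dilation multiplier goes back to Morawetz [M], and self-similar variables are familiar from blow-up theory [MZ]. Powers of $t^2-r^2$ are used as weights in [GLS] and [T]. Gaining a positive bulk term from a weight is the idea of Alinhac's ghost weight [A1]. The Sobolev step in Lemma 1 is a form of Klainerman's inequality [Kl], and Lemma 2 is John's argument [J]. Allowing faster growth at higher order appears in [LR] and [KMS]. Integration along rays with a matrix integrating factor is as in [K].

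### 1.4 Facts used without proof

Below, constants in $\lesssim$, $\approx$ and $O(\cdot)$ are independent of $\varepsilon$, of $T$, and of the point considered. We use Kirchhoff's formula, Duhamel's principle, the embedding $H^2\subset L^\infty$ on a ball in $\mathbb R^3$ and on $[0,1]\times S^2$, and the following two classical facts.

**Local existence** (see [H, §6.4]). Problem (1) has a unique smooth solution on a maximal interval $[0,T^*)$, supported in $r\le t+R$. If $u$ and its derivatives of order at most two are bounded, then $T^*=\infty$.

**Free radiation field** [H, Theorem 6.2.1]. Both $u^0$ and $U^0$ vanish for $|\sigma|\ge R$, and in $\Lambda$
$$|ru^0-U^0|+\sum_a|r\partial_au^0-\omega_a\partial_\sigma U^0|\lesssim t^{-1}.\tag{2}$$
By linearity and the uniform boundedness principle, the constant is uniform over our bounded family of data.

## 2. Weights

Put $\tau=t+R+1$, $K=\{t\ge0,\ r\le\tau-1\}$ and $K_T=K\cap\{t\le T\}$. The solution is supported in $K$. On $K$ define
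$$s=\sqrt{\tau^2-r^2},\qquad q=\frac{s^2}{\tau},\qquad y=\frac x\tau,\qquad h=1-|y|^2=\frac q\tau=\frac{s^2}{\tau^2}.$$
Then
$$1\le q\le s\le\tau\approx\langle t+r\rangle,\qquad q\approx\tau-r\approx\langle\sigma\rangle .$$
Also $t\approx r\approx\tau$ on $K\cap\Lambda$, and $q\approx\tau$ on $K\setminus\Lambda$.

From now on replace $t$ by $\tau$ in the definitions of $S$ and $L$. This is a change of basis in the Lie algebra spanned by $\Gamma$, so it replaces each $|\cdot|_k$ by an equivalent quantity. Commutators $[\Gamma,\partial]$ are constant combinations of $\partial$. We have $[\Box,S]=2\Box$, and the other fields commute with $\Box$.

Our energy estimate will control
$$[\varphi]_k:=|\varphi|_k+q|\partial\varphi|_k+\frac s\tau|\varphi|_{k+1}\ \approx\sum_{|\alpha|\le k}[\Gamma^\alpha\varphi]_0 .$$
The identities
$$q\nabla_x=L-yS+y\times\Omega,\qquad q\partial_t=hS-y\cdot q\nabla_x\tag{3}$$
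give
$$[\varphi]_k\lesssim|\varphi|_{k+1},\qquad [\varphi]_0\lesssim|\varphi|+|S\varphi|+q|\nabla_x\varphi|+h^{1/2}|\Omega\varphi|.\tag{4}$$

Put $\mathcal N_k=|u|_{\lfloor k/2\rfloor+1}|u|_{k+1}$. The hypotheses imply, throughout $K$ for as long as the solution exists,
$$s^2|F^w|_k\lesssim\mathcal N_k,\qquad s^2|F^v|_k\lesssim\mathcal N_k+\tau\sum_{i+j\le k}[w]_i[v]_j.\tag{5}$$
To see this, use $s^2=\tau q$ and $q|\partial u|_j\lesssim|u|_{j+1}$. In $\Lambda$, (K2) bounds the contributions of $F^w$ and $F^v-G$ by $\mathcal N_k$. Outside $\Lambda$ we have $s^2\approx q^2$, so any quadratic form in $\partial u$ obeys the same bound.

What remains is $G$ in $\Lambda$, and the terms $w\,\partial v$ outside $\Lambda$. In these regions their coefficients have bounded $\Gamma$-derivatives. Leibniz's rule then gives the sum in (5).

## 3. Two linear estimates

In this section $\varphi$ is smooth on $[0,T]\times\mathbb R^3$ and supported in $K_T$. Write
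$$\|H\|_\gamma=\|s^{-1-\gamma}H\|_{L^2(K_T)} .$$

**Lemma 1.** *For $\gamma>0$ and $k\ge2$,*
$$\sup_{K_T}\tau s^{-\gamma}|\varphi|_{k-2}+\big\|[\varphi]_k\big\|_\gamma\lesssim\sup_{t=0}|\varphi|_{k+1}+\big\|s^2|\Box\varphi|_k\big\|_\gamma .$$

*Proof.* We may take $\varphi$ scalar. Regard $\psi=\tau\varphi$ as a function of $\theta=\log\tau$ and $y$. For each $\theta$ it has compact support in $|y|<1$. A dot denotes $\partial_\theta=S$, and $\nabla$ and $\operatorname{div}$ act in $y$.

Since $\tau\partial_t=\partial_\theta-y\cdot\nabla$,
$$\begin{aligned}\tau^3\Box\varphi&=(\tau\partial_t-1)(\tau\partial_t-2)\psi-\Delta_y\psi\\
&=\ddot\psi-(2y\cdot\nabla+3)\dot\psi-\operatorname{div}\big(\nabla\psi-(y\cdot\nabla\psi)y\big)+2\psi .\end{aligned}$$
Multiply by $2\dot\psi$ and use $|\nabla\psi|^2-(y\cdot\nabla\psi)^2=h|\nabla\psi|^2+|\Omega\psi|^2$. This gives
$$2\dot\psi\,\tau^3\Box\varphi=\dot e-2\operatorname{div}J,\tag{6}$$
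where
$$e=\dot\psi^2+h|\nabla\psi|^2+|\Omega\psi|^2+2\psi^2,\qquad J=\dot\psi\big(y\dot\psi+\nabla\psi-(y\cdot\nabla\psi)y\big).$$

The weight $\mu=s^{-2\gamma}=\tau^{-2\gamma}h^{-\gamma}$ satisfies $\dot\mu=-2\gamma\mu$ and $\nabla\mu=2\gamma\mu y/h$. Put $d\nu=\mu\,dy/h$ and $P=\tau s^2\Box\varphi$. Integrating (6) against $\mu\,dy$ gives
$$\frac d{d\theta}\int e\,\mu\,dy+2\gamma\int Q\,d\nu=2\int\dot\psi P\,d\nu,\qquad Q:=he+2y\cdot J.\tag{7}$$
Since $y\cdot J=|y|^2\dot\psi^2+h\dot\psi\,y\cdot\nabla\psi$, the bulk term is a sum of squares:
$$Q=\dot\psi^2+|y\dot\psi+h\nabla\psi|^2+h|\Omega\psi|^2+2h\psi^2 .$$
Direct differentiation also gives
$$\frac d{d\theta}\int\psi^2d\nu+2\gamma\int\psi^2d\nu=2\int\psi\dot\psi\,d\nu.\tag{8}$$

Use $2\dot\psi P\le\gamma Q+P^2/\gamma$ in (7) and $2\psi\dot\psi\le\gamma\psi^2+Q/\gamma$ in (8). Integration in $\theta$ yields
$$\sup_\theta\int\psi^2d\nu+\iint(\psi^2+Q)\,d\nu\,d\theta\lesssim\sup_{t=0}|\varphi|_1^2+\iint P^2\,d\nu\,d\theta.\tag{9}$$
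We have $\dot\psi=\tau(S\varphi+\varphi)$ and $h\nabla\psi=\tau q\nabla_x\varphi$, so (4) gives $\tau^2[\varphi]_0^2\lesssim\psi^2+Q$. Moreover,
$$\tau^2d\nu\,d\theta=s^{-2-2\gamma}dx\,dt .$$
Apply (9) to $\Gamma^\alpha\varphi$ for $|\alpha|\le k$. This bounds both $\|[\varphi]_k\|_\gamma^2$ and $\sup_\theta\int\tau^2|\varphi|_k^2\,d\nu$ by a constant times the square of the right side of the lemma.

It remains to prove, at each fixed time,
$$\mu|\varphi|^2\lesssim\int|\varphi|_2^2\,d\nu,\tag{10}$$
and to apply this to $\Gamma^\alpha\varphi$ for $|\alpha|\le k-2$.

By (3), the fields $h\nabla=q\nabla_x$ and $\Omega$ are combinations of $\Gamma$ with coefficients polynomial in $y$. They also map polynomials in $y$ to polynomials. So applying at most two of them to $\varphi$ gives $O(|\varphi|_2)$.

Write $|y|=\tanh z$. Then $h=\cosh^{-2}z$, $\partial_z=\omega\cdot h\nabla$ and $dy/h=|y|^2dz\,d\omega$. Apply $H^2\subset L^\infty$ on the ball $z\le1$ in the variable $y$. On each shell $j\le z\le j+1$, $j\ge1$, apply it in the variables $(z,\omega)$. On each of these sets $\mu$ varies by a uniformly bounded factor, so (10) follows. ∎

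**Lemma 2.** *Let $0<\delta<1$. Suppose $|\varphi|_1\le B$ at $t=0$, and $s^2|\Box\varphi|\le B\tau^{-2}s^\delta$ on $K_T$. Then $|\varphi|\lesssim B\tau^{-1}q^{\delta-1}$ on $K_T$.*

*Proof.* By Kirchhoff's formula, the free wave with the data of $\varphi$ is $O(B/\tau)$ and is supported where $q\approx1$. So we may assume that the data vanish.

If $|\Box\varphi|\le H(t,r)$, then Duhamel's principle and the formula for spherical means of a radial function give, for $r>0$,
$$|\varphi(t,x)|\le\frac1{2r}\int_0^t\int_{|r-t+t'|}^{r+t-t'}r'H(t',r')\,dr'dt'.$$
Put $\beta=\delta/2$, $\xi=\tau'+r'$ and $\eta=\tau'-r'$, where $\tau'=t'+R+1$. We can take $H=0$ for $\eta<1$, and $r'H\lesssim B\xi^{\beta-2}\eta^{\beta-1}$ elsewhere. The domain of integration lies in $\{\tau-r\le\xi\le\tau+r,\ \eta\le\tau-r\}$. Hence
$$|\varphi|\lesssim\frac Br\int_{\tau-r}^{\tau+r}\xi^{\beta-2}d\xi\int_0^{\tau-r}\eta^{\beta-1}d\eta\lesssim\frac{Bq^{\delta-1}}r\Big(1-\Big(\frac{\tau-r}{\tau+r}\Big)^{1-\beta}\Big).$$
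The last factor is at most $1-\frac{\tau-r}{\tau+r}\le 2r/\tau$. The case $r=0$ follows by continuity. ∎

## 4. Global existence and decay

**Proposition 3.** *Fix an integer $n\ge8$ and $0<\delta<1$. For small $\varepsilon$ the solution is global, and*
$$|v|_n+\varepsilon^{-1}|\tilde v|_n\lesssim\varepsilon\tau^{\delta-1},\qquad |w|_n+\varepsilon^{-1}|\tilde w|_n\lesssim\varepsilon\tau^{-1}q^{\delta-1}.\tag{11}$$

*Proof.* At $t=0$ the equation gives $|u|_k\lesssim\varepsilon$ and $|\tilde u|_k\lesssim\varepsilon^2$ for each $k$. Each $\Gamma^\alpha u^0$ is a free wave, so Lemma 2 gives
$$|u^0|_k\lesssim\tau^{-1}q^{\delta-1}.\tag{12}$$
Put $\gamma=\delta/4$, and for $T<T^*$ let
$$M=M(T)=\sup_{K_T}\big(\tau s^{-\gamma}|v|_n+\tau|w|_{n+3}\big).$$
We show that $M\le M_0$ implies $M\lesssim\varepsilon$, where $M_0$ is a small constant independent of $T$ and $\varepsilon$. All norms below are finite because $K_T$ is compact.

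For $k\le n+6$ we have $\lfloor k/2\rfloor+1\le n$. Together with $|u|_{k+1}\le(\tau/s)[u]_k$ and (4), this gives
$$\mathcal N_k\lesssim Ms^{\gamma-1}[u]_k\quad(k\le n+6),\qquad \tau[w]_{n+2}\lesssim M,\qquad \tau[v]_3\lesssim Ms^\gamma.\tag{13}$$

*Step 1: order $k=n+2$.* By (5) and (13), $s^2|F|_k\lesssim M[u]_k$. Lemma 1 gives
$$\sup_{K_T}\tau s^{-\gamma}|u|_n+\|[u]_k\|_\gamma\lesssim\varepsilon+M\|[u]_k\|_\gamma .$$
For small $M_0$ the last term is absorbed, so the left side is $O(\varepsilon)$. Applying Lemma 1 also to $\tilde u$, we obtain
$$\tau|u|_n\lesssim\varepsilon s^\gamma,\qquad \tau|\tilde u|_n\lesssim(\varepsilon^2+M\varepsilon)s^\gamma.\tag{14}$$

*Step 2: order $k=n+6$.* In the sum in (5), either $i\le n+2$ or $j\le3$. Since $\gamma-1\le-\gamma$, (13) gives
$$s^2|F^v|_k\lesssim M\big([v]_k+s^\gamma[w]_k\big),\qquad s^2|F^w|_k\lesssim Ms^{-\gamma}[u]_k .$$
Let $X=\|[v]_k\|_{2\gamma}+\|[w]_k\|_\gamma$. Apply Lemma 1 to $v$ with exponent $2\gamma$ and to $w$ with exponent $\gamma$. Then
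$$\sup_{K_T}\tau s^{-2\gamma}|u|_{n+4}+X\lesssim\varepsilon+MX .$$
Absorbing again gives $\tau|u|_{n+4}\lesssim\varepsilon s^{2\gamma}$.

*Step 3: decay of $w$.* By (5) and Step 2,
$$s^2|F^w|_{n+3}\lesssim|u|_{n+4}^2\lesssim\varepsilon^2\tau^{-2}s^\delta .$$
Lemma 2, applied to $\Gamma^\alpha\tilde w$ for $|\alpha|\le n+3$, gives
$$|\tilde w|_{n+3}\lesssim\varepsilon^2\tau^{-1}q^{\delta-1}.\tag{15}$$

Now (12), (14) and (15) give $M\le C_1\varepsilon$, with $C_1$ independent of $T$ and $\varepsilon$. The function $M(T)$ is continuous and $M(0)\lesssim\varepsilon$. If $\varepsilon$ is so small that $M(0)<M_0$ and $C_1\varepsilon<M_0$, then $M(T)\le C_1\varepsilon$ for all $T<T^*$. Hence $T^*=\infty$, and (11) follows from (12), (14) and (15). ∎

**Proof of part (i).** Take $n=2m+1$ and $\delta=\lambda/2$. Since $\rho\le1-\delta$, the pointwise bounds are contained in (11). The $L^2$ bounds follow from (11), from $|\partial\varphi|_{2m}\lesssim q^{-1}|\varphi|_n$, and from
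$$\int_{r\le\tau-1}\tau^{-2}q^{-2}\,dx\lesssim\int_0^{\tau-1}(\tau-r)^{-2}\,dr\le1.\qquad∎$$

## 5. Proof of part (ii)

Keep $\delta=\lambda/2$. The solution and all the profiles below vanish for $\sigma\ge R$. So we work in $K\cap\Lambda$, where $t\approx r\approx\tau$ and $q\approx\langle\sigma\rangle\lesssim t$.

Let $\partial_\pm=\partial_t\pm\partial_r$. Then $\partial_+$ is the $t$-derivative along a ray on which $(\sigma,\omega)$ is fixed. This ray lies in $\Lambda$ for $t\ge\max(2,-2\sigma)$.

### The transport equation

Define
$$Y=(Y^v,Y^w)=\varepsilon\,\partial_\sigma U^0(\sigma,\omega)-\tfrac12\partial_-(r\tilde u).$$
By (4) and (11),
$$|Y^v-\varepsilon\partial_\sigma V^0|\lesssim\varepsilon^2t^\delta\langle\sigma\rangle^{-1},\qquad |Y^w-\varepsilon\partial_\sigma W^0|\lesssim\varepsilon^2\langle\sigma\rangle^{\delta-2}.\tag{16}$$
In particular $|Y^v|\lesssim\varepsilon t^\delta\langle\sigma\rangle^{-1}$.

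The identities $(\tau+r)\partial_+=S+\omega\cdot L$ and $\nabla_x=\omega\partial_r-r^{-1}\omega\times\Omega$ give
$$|r\partial_a\tilde u_j+\tfrac12\omega_a\partial_-(r\tilde u_j)|\lesssim|\tilde u_j|_1 .$$
Combine this with (11) and with (2), whose left side is supported in $|\sigma|\le R$. We get
$$|r\partial_av-\omega_aY^v|\lesssim\varepsilon t^{\delta-1},\qquad |r\partial_aw-\omega_aY^w|\lesssim\varepsilon t^{\delta-1}\langle\sigma\rangle^{-1}.\tag{17}$$

Finally, $r\Box\varphi=\partial_+\partial_-(r\varphi)-r^{-1}\sum_j\Omega_j^2\varphi$, and $\partial_+$ annihilates functions of $(\sigma,\omega)$. Hence
$$\partial_+Y=-\frac r2F-\frac1{2r}\sum_j\Omega_j^2\tilde u .$$
By (K2) with $k=0$, (4) and (11),
$$r|F^v-G|+r|F^w|\lesssim|u|_1|\partial u|\lesssim\varepsilon^2t^{2\delta-2}\langle\sigma\rangle^{-1}.$$
Using (11) for the angular term as well, we find
$$\partial_+Y^v=-\frac r2G+O(\varepsilon^2t^{2\delta-2}),\qquad \partial_+Y^w=O\big(\varepsilon^2t^{2\delta-2}\langle\sigma\rangle^{-1}\big).\tag{18}$$

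### The profile $W$

By (18), $Y^w$ converges along rays, locally uniformly in $(\sigma,\omega)$, with error $O(\varepsilon^2t^{2\delta-1}\langle\sigma\rangle^{-1})$. Its limit is continuous and vanishes for $\sigma\ge R$. Write the limit as $\varepsilon\partial_\sigma W$, with $W=0$ for $\sigma\ge R$. By (17),
$$|r\partial_aw-\varepsilon\omega_a\partial_\sigma W|\lesssim\varepsilon t^{2\delta-1}\langle\sigma\rangle^{-1}.\tag{19}$$
By (11), the same bound holds for
$$\partial_r(rw-\varepsilon W)=w+\sum_{j=1}^3\omega_j\,(r\partial_jw-\varepsilon\omega_j\partial_\sigma W).$$
Integrate this from $r$ to $t+R$ at fixed $t$. The segment stays in $\Lambda$, so
$$|rw-\varepsilon W|\lesssim\varepsilon t^{2\delta-1}\log t\lesssim\varepsilon t^{3\delta-1}.\tag{20}$$

Now let $t\to\infty$ along a ray. By (2) and (20), $r\tilde w\to\varepsilon(W-W^0)$. Thus (11) for $l=0$, and (16) for $l=1$, give
$$|\partial^l_\sigma(W-W^0)|\lesssim\varepsilon\langle\sigma\rangle^{\delta-1-l}.\tag{21}$$

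### The profile $V$

By (21), the functions $W$, $\partial_\sigma W$ and $A=A[W]$ are bounded uniformly in $\varepsilon$. Decrease $\varepsilon_0$ so that $\varepsilon\|A\|\le\delta$. Writing $t^{\pm\varepsilon A}=e^{\pm(\varepsilon\log t)A}$, we then have
$$\|t^{\pm\varepsilon A}\|\le t^\delta,\qquad \|t^{-\varepsilon A}-I\|\le\varepsilon\|A\|\,t^\delta\log t\lesssim\varepsilon t^{2\delta}.\tag{22}$$

The expression $r^2G$ is bilinear in $(rw,r\partial w)$ and $r\partial v$. First replace $(rw,r\partial_bw)$ by $\varepsilon(W,\omega_b\partial_\sigma W)$, using (19), (20) and $|r\partial v|\lesssim\varepsilon t^\delta$. Then replace $r\partial_av$ by $\omega_aY^v$, using (17). By the definition of $A$,
$$-\tfrac12r^2G=\varepsilon AY^v+O(\varepsilon^2t^{4\delta-1}).$$
Also $|r^{-1}-t^{-1}|\,|Y^v|\lesssim|\sigma|t^{-2}|Y^v|\lesssim\varepsilon t^{\delta-2}$. So (18) becomes
$$\partial_+Y^v=\frac\varepsilon tAY^v+O(\varepsilon^2t^{4\delta-2}).$$

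Since $A$ is constant on rays, (22) gives $\partial_+(t^{-\varepsilon A}Y^v)=O(\varepsilon^2t^{5\delta-2})$. As before, $t^{-\varepsilon A}Y^v$ has a continuous limit along rays. Write it as $\varepsilon\partial_\sigma V$, with $V=0$ for $\sigma\ge R$. Then
$$|t^{-\varepsilon A}Y^v-\varepsilon\partial_\sigma V|\lesssim\varepsilon^2t^{5\delta-1}.\tag{23}$$
Multiplying by $t^{\varepsilon A}$ and using (17), we get
$$|r\partial_av-\varepsilon\omega_at^{\varepsilon A}\partial_\sigma V|\lesssim\varepsilon t^{6\delta-1}.\tag{24}$$

To compare $V$ with $V^0$, write
$$\varepsilon\partial_\sigma(V-V^0)=(\varepsilon\partial_\sigma V-t^{-\varepsilon A}Y^v)+(t^{-\varepsilon A}-I)Y^v+(Y^v-\varepsilon\partial_\sigma V^0).$$
Evaluate this at the point $t=2\langle\sigma\rangle$ of the ray, which lies in $\Lambda$. By (23), (22) and (16),
$$|\partial_\sigma(V-V^0)|\lesssim\varepsilon\langle\sigma\rangle^{5\delta-1}.\tag{25}$$

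Since $\delta=\lambda/2$ and $\rho\le1-\delta$, the estimates (24), (20), (19), (25) and (21) imply the five estimates of part (ii), in that order. ∎
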